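\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Quantum bounded symmetric domains and universal operator models]
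{Quantum bounded symmetric domains, universal operator models, and $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pol(\fp^-)_q$, $0<q<1$, be the $*$-algebra of polynomials on a quantum bounded symmetric domain, in the sense of Sinel'shchikov and Vaksman. We prove that the Fock representation dominates in norm every representation of this algebra by bounded operators. Thus the universal $C^*$-algebra exists and equals the $C^*$-algebra of the Fock representation. This was known for balls and for square matrices. Our proof treats all irreducible domains at once, including the two exceptional ones. It uses a noncommutative Berezin kernel whose weights are the coefficients of the {\it inverse} of the series defining the model.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal operator models associated with braid operators
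\item[2.] Berezin kernels associated with the inverse series
\item[3.] Quantum symmetries and a von Neumann inequality
\item[4.] $C^*$-algebras associated with quantum bounded symmetric domains
\item[5.] Commutation relations of diagonal type
\end{enumerate}
\quad References
}

\section*{Introduction}

Let $0\le Q<1$ and let $W$ be the unilateral shift with weights $(1+Q+\cdots+Q^m)^{1/2}$, $m\ge0$. It satisfies the relation $W^*W=I+QWW^*$ of the quantum disc \cite{KL}. It is a universal model for this relation: any other bounded solution $X$ satisfies
$$
\|p(X,X^*)\|\le\|p(W,W^*)\|
$$
for every noncommutative polynomial $p$. When $Q=0$, this is Coburn's theorem on the $C^*$-algebra of an isometry.

Sinel'shchikov and Vaksman \cite{SV} extended the construction of the quantum disc to every irreducible bounded symmetric domain $\DD\subset\fp^-$. They obtained a $*$-algebra $\Pol(\fp^-)_q$, whose theory is developed in the monograph \cite{Va}. The weighted shift is replaced by the Fock representation $\pi_F$. The norm closure $C(\overline\DD)_q$ of the range of $\pi_F$ serves as the algebra of continuous functions on the closed quantum domain. A basic problem of this theory is to decide whether $C(\overline\DD)_q$ is the universal $C^*$-algebra of $\Pol(\fp^-)_q$.

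For the balls, the relations are those of Pusz and Woronowicz \cite{PW}, and the answer is affirmative (see \cite{PS}). Proskurin and Turowska \cite{PT} treated the $2\times2$ matrices. The closest earlier result is due to Giselsson \cite{Gi}, who settled the case of square matrices of any size by lifting irreducible representations to a quantum special unitary group. The irreducible representations for symmetric $2\times 2$ matrices were classified by Bershtein \cite{Be}. We know of no earlier solution for the Lie balls, the symmetric matrices or the skew-symmetric matrices of arbitrary size, or for the exceptional domains.

The goal of this paper is to solve the problem in all cases. We prove that
$$
\|\pi(x)\|\le\|\pi_F(x)\|,\qquad x\in\Pol(\fp^-)_q,
$$
for every irreducible bounded symmetric domain, every $q\in(0,1)$, and every $*$-representation $\pi$ by bounded operators (Theorem \ref{main}). No classification of representations is used.

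The algebras $\Pol(\fp^-)_q$ are quotients of Wick algebras \cite{JSW2}, whose relations are encoded by a self-adjoint solution $T$ of the braid equation. The general results on such algebras assume that $T$ is a contraction \cite{BS}, \cite{JPS}, or a strict contraction \cite{JSW1}, \cite{Ku}. For a domain of rank at least two, $\|T\|>1$.

Our method comes from Popescu's work on non-regular noncommutative domains \cite{Po}. There, a series $g$ of positive weights determines a universal model on the Fock space. The inverse series $g^{-1}$, whose coefficients may have either sign, determines a defect operator. A Berezin kernel then intertwines an operator tuple with the model. We follow this plan with operator-valued weights, as in \cite{MS}, and with one change. The usual kernel is an isometry only for pure tuples, and radial approximation by pure tuples fails in rank at least two (Remark \ref{radial}). We therefore use the coefficients of $g^{-1}$ as the weights of the kernel. The new kernel converges at every radius. As the radius tends to infinity, it compares spectral radii in an arbitrary representation with norms in the model.

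The paper is organized as follows. In Section 1, we introduce admissible braid operators and their models, and we compute and estimate the inverse series.

Section 2 contains the main step. We construct the kernel and prove the required inequality for a class of elements which we call natural (Theorem \ref{natural}).

In Section 3, we extend the inequality to all elements by averaging over a coamenable compact quantum group (Theorem \ref{general}).

In Section 4, we verify the hypotheses for all quantum bounded symmetric domains. The facts about these algebras and about quantum groups that we take from the literature are listed there.

Section 5 gives a second application, to the relations $X_i^*X_j=\delta_{ij}I+q_{ij}X_jX_i^*$ with an arbitrary pattern of unimodular off-diagonal coefficients. Several special patterns were treated in \cite{CL}, \cite{Pr}, \cite{KP}, and \cite{KOPWY}.

\section{Universal operator models associated with braid operators}

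In this section, we attach a weighted Fock space to a solution of the braid equation and study the inverse of its weight series.

Let $H$ be a Hilbert space with orthonormal basis $e_1,\ldots,e_n$. We write $H^k:=H^{\otimes k}$ and denote its identity by $I_k$. A {\it braid operator} is a self-adjoint $T\in B(H^2)$ such that $T_1T_2T_1=T_2T_1T_2$, where $T_i$ is $T$ acting on the factors $i$ and $i+1$. If a permutation $\sigma\in\mathfrak S_k$ has the reduced expression $s_{i_1}\cdots s_{i_l}$, then $T_\sigma:=T_{i_1}\cdots T_{i_l}$ depends only on $\sigma$. We set
$$
P_k:=\sum_{\sigma\in\mathfrak S_k}T_\sigma,\qquad \Theta_k:=T_{w_k},
$$
where $w_k$ is the longest element of $\mathfrak S_k$. Both operators are self-adjoint.

Let $R_{m,k}$ be the sum of the operators $T_\sigma$ over the shortest representatives of the cosets $(\mathfrak S_m\times\mathfrak S_k)\sigma$ in $\mathfrak S_{m+k}$. Let $\beta_{m,k}$ be the operator $T_\sigma$ for the permutation that moves the last $k$ factors past the first $m$. For example,
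\begin{gather*}
\beta_{m,1}=T_1\cdots T_m,\qquad R_{1,m}=I+T_1+T_1T_2+\cdots+T_1\cdots T_m,\\
R_{m,1}=I+T_m+T_mT_{m-1}+\cdots+T_m\cdots T_1.
\end{gather*}
We use the following standard consequences of the braid relation:
\begin{gather}
\beta_{m,k+l}=(I_k\otimes\beta_{m,l})(\beta_{m,k}\otimes I_l),\qquad
\beta_{m+l,k}=(\beta_{m,k}\otimes I_l)(I_m\otimes\beta_{l,k}),\label{hex}\\
\beta_{m,k}(Y\otimes Z)=(Z\otimes Y)\beta_{m,k},\qquad
\Theta_{m+k}=\beta_{m,k}(\Theta_m\otimes\Theta_k),\label{nat}\\
\Theta_kT_i=T_{k-i}\Theta_k,\qquad P_{m+k}=(P_m\otimes P_k)R_{m,k}.\label{fac}
\end{gather}
In \eqref{nat}, $Y\in B(H^m)$ and $Z\in B(H^k)$ are polynomials in the $T_i$. By \eqref{fac}, $\Theta_k$ commutes with $P_k$, $\Theta_k^2$ commutes with each $T_i$, and
\begin{equation}\label{LR}
R_{1,m}\Theta_{m+1}=\Theta_{m+1}R_{m,1}.
\end{equation}

Assume that $P_k\ge0$ for all $k$. Let $F_k:=H^k/\ker P_k$, with inner product $\langle[\xi],[\eta]\rangle:=\langle P_k\xi,\eta\rangle$, and let $F_T:=\bigoplus_{k\ge0}F_k$. Taking adjoints in \eqref{fac} shows that $\bigoplus_k\ker P_k$ is a two-sided ideal of the tensor algebra. Hence we can define the left and right creation operators, degree by degree, by
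$$
W(x\otimes[\xi]):=[x\otimes\xi],\qquad \Lambda([\xi]\otimes x):=[\xi\otimes x],\qquad x\in H.
$$
We write $W_i[\xi]:=[e_i\otimes\xi]$. By \eqref{fac}, the adjoints $W^*:F_{m+1}\to H\otimes F_m$ and $\Lambda^*:F_{m+1}\to F_m\otimes H$ are induced by $R_{1,m}$ and $R_{m,1}$, respectively.

\begin{definition}\label{adm}
A braid operator $T$ is {\it admissible} if
\begin{enumerate}
\item[(a)] $P_k\ge0$ for every $k$;
\item[(b)] $W_1,\ldots,W_n$ are bounded on $F_T$;
\item[(c)] $\lim_{k\to\infty}\|\Theta_k\|^{1/k}=0$.
\end{enumerate}
\end{definition}

If $T$ is admissible and invertible, then $\Lambda$ is bounded as well. Indeed, by \eqref{LR}, the positive operators $WW^*$ and $\Lambda\Lambda^*$ are similar on each $F_m$, so they have the same norm there.

We identify a tuple $X=(X_1,\ldots,X_n)\in B(\cH)^n$ with the row operator $H\otimes\cH\to\cH$, and we define $X_{[k]}:H^k\otimes\cH\to\cH$ by
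$$
X_{[k]}(e_{i_1}\otimes\cdots\otimes e_{i_k}\otimes h):=X_{i_1}\cdots X_{i_k}h,\qquad X_{[0]}:=I.
$$
Tensor factors $I_\cH$ are usually omitted.

\begin{definition}
The set $\cD_T(\cH)$ consists of all $X\in B(\cH)^n$ such that
\begin{equation}\label{wick}
X^*X=I+(I_1\otimes X)\,T\,(I_1\otimes X^*)
\end{equation}
and $X_{[k]}$ vanishes on $\ker P_k\otimes\cH$ for every $k$. The unital $*$-algebra with generators $z_1,\ldots,z_n$ subject to the same relations is denoted by $\cP(T)$. The image of $x\in\cP(T)$ under the representation $z_i\mapsto X_i$ is denoted by $x(X)$.
\end{definition}

Entrywise, \eqref{wick} reads
$$
X_i^*X_j=\delta_{ij}I+\sum_{k,l}\langle T(e_j\otimes e_l),e_i\otimes e_k\rangle X_kX_l^*.
$$
Thus $\cP(T)$ is spanned by the elements $z_{[k]}Zz_{[l]}^*$ with $Z\in B(H^l,H^k)$. If $T$ is admissible, then $W\in\cD_T(F_T)$, because $R_{1,m}=I+T_1(I_1\otimes R_{1,m-1})$. We call $W$ the {\it model} associated with $T$.

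\begin{lemma}\label{comm}
If $X$ satisfies \eqref{wick}, then
$$
X^*X_{[m]}=(I_1\otimes X_{[m-1]})R_{1,m-1}+(I_1\otimes X_{[m]})\beta_{m,1}(I_m\otimes X^*),\qquad m\ge0,
$$
where the first term is absent when $m=0$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Since $X_{[m+1]}=X(I_1\otimes X_{[m]})$, relation \eqref{wick} gives
$$
X^*X_{[m+1]}=I_1\otimes X_{[m]}+(I_1\otimes X)\,T\,(I_1\otimes X^*X_{[m]}).
$$
Now insert the formula for $m$, and use $R_{1,m}=I+T_1(I_1\otimes R_{1,m-1})$ and $\beta_{m+1,1}=T_1(I_1\otimes\beta_{m,1})$.
\end{proof}

Let $\Pi_k$ be the orthogonal projection onto the range of $P_k$. Let $B_k$ be the inverse of $P_k$ on this range, extended by zero on $\ker P_k$. The series $g=\sum_kB_k$ plays the role of the weight series of \cite{Po}. We show that its inverse has the coefficients
$$
A_k:=(-1)^k\Theta_kB_k.
$$
The identity below is a form of the antipode formula for quantum shuffle algebras (see \cite{Ros}). What we need from it is the estimate on $B_k$.

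\begin{proposition}\label{inverse}
If $T$ is admissible, then
\begin{equation}\label{inv}
\Pi_k\Big(\sum_{j=0}^kA_j\otimes B_{k-j}\Big)\Pi_k=0,\qquad k\ge1,
\end{equation}
and there is $C>0$ such that $\|B_k\|\le C^k$ for all $k$. In particular, $\|A_k\|^{1/k}\to0$.
\end{proposition}
\begin{proof}
For $0\le i\le k-1$, let $E_i$ be the sum of the operators $T_\sigma$ over those $\sigma\in\mathfrak S_k$ whose left descent set is $\{1,\ldots,i\}$. Put $E_{-1}=E_k=0$. The operator $(\Theta_j\otimes I_{k-j})R_{j,k-j}$ is the sum of the $T_\sigma$ such that the left descent set of $\sigma$ contains $1,\ldots,j-1$ and contains none of $j+1,\ldots,k-1$. Hence it equals $E_{j-1}+E_j$, and
$$
\sum_{j=0}^k(-1)^j(\Theta_j\otimes I_{k-j})R_{j,k-j}=0.
$$
By \eqref{fac}, we have $(B_j\otimes B_{k-j})P_k=(\Pi_j\otimes\Pi_{k-j})R_{j,k-j}$ and $\Pi_k\le\Pi_j\otimes\Pi_{k-j}$. Since $\Theta_j$ commutes with $\Pi_j$, it follows that $\Pi_k\big(\sum_jA_j\otimes B_{k-j}\big)P_k=0$. Multiplying on the right by $B_k$ gives \eqref{inv}.

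The terms $j=0$ and $j=k$ in \eqref{inv} add up to $(I+(-1)^k\Theta_k)B_k$. By (c), the norms $\|\Theta_k\|$ are bounded, and they are at most $1/2$ for large $k$. So there is $c\ge1$ such that
$$
\|B_k\|\le c\sum_{j=1}^{k-1}\|B_j\|\,\|B_{k-j}\|
$$
for all large $k$. After increasing $c$, this holds for all $k\ge2$, because $\|B_1\|=1$ and $B_k\neq0$ implies $B_{k-1}\ne0$. Comparison with the recurrence for the Catalan numbers gives $\|B_k\|\le(4c)^{k-1}$ for $k\ge1$.
\end{proof}

\section{Berezin kernels associated with the inverse series}

In this section, we compare an arbitrary tuple in $\cD_T(\cH)$ with the model. Throughout, $T$ is admissible and $\spr$ denotes the spectral radius. The first lemma is a variant of the argument behind Rota's model theorem \cite{Rot}.

\begin{lemma}\label{rota}
Let $M$ be a linear map from the algebraic direct sum of the spaces $F_m\otimes\cH$ into $\cH$. Assume that its restrictions $M_m$ to $F_m\otimes\cH$ are bounded, that $M_0=I_\cH$, and that $\|M_m\|^{1/m}\to0$. Let $S\in B(\cH)$ satisfy
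$$
SM=M(Y_0+Y_1+\cdots+Y_p),
$$
where $Y_j\in B(F_T\otimes\cH)$ maps $F_m\otimes\cH$ into $F_{m+j}\otimes\cH$ for every $m$. Then $\spr(S)\le\|Y_0\|$.
\end{lemma}
\begin{proof}
For every $r>0$, the formula $K_rh:=\bigoplus_mr^mM_m^*h$ defines a bounded operator $K_r:\cH\to F_T\otimes\cH$. Since $SM_m=\sum_jM_{m+j}Y_j$ on $F_m\otimes\cH$, we have
$$
SK_r^*=K_r^*Y(r),\qquad Y(r):=\sum_{j=0}^pr^{-j}Y_j.
$$
The restriction of $K_r^*$ to $F_0\otimes\cH$ is the identity. Therefore $\|S^N\|\le\|K_r\|\,\|Y(r)\|^N$ for all $N$, and so $\spr(S)\le\|Y(r)\|$. Now let $r\to\infty$.
\end{proof}

Fix $X\in\cD_T(\cH)$ and define
\begin{equation}\label{M}
M([\xi]\otimes h):=X_{[m]}(\Theta_m\xi\otimes h),\qquad \xi\in H^m,\ h\in\cH.
\end{equation}
This is well defined because $\Theta_m$ preserves $\ker P_m$. Choosing $\xi$ in the range of $P_m$, we obtain
$$
\|M_m\|\le\|X\|^m\,\|\Theta_m\|\,\|B_m\|^{1/2}.
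$$
Hence $\|M_m\|^{1/m}\to0$ by Proposition \ref{inverse}. The corresponding operator $K_r$ is
$$
K_rh=\bigoplus_{m\ge0}(-r)^m\big[A_mX_{[m]}^*h\big],\qquad h\in\cH.
$$
We call it the {\it Berezin kernel associated with the inverse series}.

\begin{definition}
An operator $Z\in B(H^k)$ is {\it natural} if, for every $m\ge0$,
\begin{enumerate}
\item[(i)] $(Z\otimes I_m)\beta_{m,k}=\beta_{m,k}(I_m\otimes Z)$;
\item[(ii)] $Z\otimes I_m$ commutes with $\Theta_{k+m}^2$.
\end{enumerate}
An element of $\cP(T)$ is {\it natural} if it is a finite sum of elements $z_{[k]}Zz_{[k]}^*$ with $Z$ natural.
\end{definition}

\begin{proposition}\label{inter}
Assume that $T$ is invertible, and let $y\in\cP(T)$ be natural. Then the map \eqref{M} satisfies
$$
y(X)M=M(Y_0+\cdots+Y_p)
$$
with operators $Y_j$ as in Lemma \ref{rota}. Moreover, $Y_0=\widetilde y\otimes I_\cH$, where $\widetilde y$ is unitarily equivalent to $y(W)$.
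\end{proposition}
\begin{proof}
We first work on the algebraic direct sum $\cT:=\bigoplus_mH^m$, before passing to the quotient. Thus $M$ is $X_{[m]}\Theta_m$ on $H^m\otimes\cH$. Define three maps, degree by degree:
\begin{itemize}
\item $\beta_i:\cT\otimes H^i\to H^i\otimes\cT$ is $\beta_{m,i}$ on $H^m\otimes H^i$;
\item $\rho:\cT\to\cT\otimes H$ is $R_{m-1,1}$ on $H^m$ for $m\geq 1$, and zero on $H^0$;
\item $\mu_k:\cT\otimes H^k\to\cT$ is concatenation.
\end{itemize}

By \eqref{LR} and \eqref{nat},
$$
R_{1,m-1}\Theta_m=(I_1\otimes\Theta_{m-1})\beta_{m-1,1}R_{m-1,1},\qquad
\beta_{m,1}(\Theta_m\otimes I_1)=(I_1\otimes\Theta_m)\beta_{m,1}.
$$
Multiplying the formula of Lemma \ref{comm} on the right by $\Theta_m$, we therefore obtain
\begin{equation}\label{one}
X^*M=(I_1\otimes M)\,\beta_1\,(\rho\otimes I_\cH+I_\cT\otimes X^*).
\end{equation}
Next, \eqref{nat} and \eqref{hex} give, for $m\ge1$,
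$$
(I_i\otimes R_{m-1,1})\beta_{m,i}=(\beta_{m-1,i}\otimes I_1)(I_{m-1}\otimes\beta_{1,i})(R_{m-1,1}\otimes I_i).
$$
This says that
\begin{equation}\label{two}
(I_i\otimes\rho)\beta_i=(\beta_i\otimes I_1)(I_\cT\otimes\beta_{1,i})(\rho\otimes I_i).
\end{equation}
Define $D_i:\cT\otimes H^i\otimes\cH\to\cT\otimes H^{i+1}\otimes\cH$ by
$$
D_i:=\big((I_\cT\otimes\beta_{1,i})(\rho\otimes I_i)\big)\otimes I_\cH+I_\cT\otimes I_i\otimes X^*.
$$
Using \eqref{one}, \eqref{two}, and then \eqref{hex}, we find
$$
(I_i\otimes X^*M)\beta_i=(I_{i+1}\otimes M)(I_i\otimes\beta_1)(\beta_i\otimes I_1)D_i=(I_{i+1}\otimes M)\beta_{i+1}D_i.
$$
Since $X_{[i+1]}^*=(I_i\otimes X^*)X_{[i]}^*$, induction yields
\begin{equation}\label{ann}
X_{[k]}^*M=(I_k\otimes M)\,\beta_k\,D_{k-1}\cdots D_0.
\end{equation}
On the other hand, \eqref{nat} implies $(I_k\otimes\Theta_m)\beta_{m,k}=\Theta_{m+k}(I_m\otimes\Theta_k^{-1})$. Hence
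\begin{equation}\label{cre}
X_{[k]}(I_k\otimes M)\beta_k=M\mu_k(I_\cT\otimes\Theta_k^{-1}).
\end{equation}
Let $Z\in B(H^k)$ be natural. Property (i) allows us to move $Z$ through $\beta_k$. Combining \eqref{ann} and \eqref{cre}, we arrive at
\begin{equation}\label{key}
X_{[k]}ZX_{[k]}^*\,M=M\,\mu_k\,(I_\cT\otimes\Theta_k^{-1}Z)\,D_{k-1}\cdots D_0.
\end{equation}

Now we pass from $\cT$ to $F_T$. The map $\rho$ induces $\Lambda^*$, and $\mu_k$ induces a product of $k$ ampliations of $\Lambda$. These operators are bounded. All other operators to the right of $M$ in \eqref{key} act only on $\cH$ and on a fixed number of copies of $H$, so they are bounded too.

Expand the product $D_{k-1}\cdots D_0$. A term with $j$ factors $X^*$ has $k-j$ factors $\Lambda^*$. Its contribution to \eqref{key} therefore raises the degree in $F_T$ by $j$. Collecting these contributions over all summands of $y$ defines $Y_j$. In particular, $Y_0=\widetilde y\otimes I_\cH$, where $\widetilde y$ does not depend on $X$.

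To identify $\widetilde y$, take $X=W$ and apply the identity just proved to $[\xi]\otimes1$, where $1\in F_0$. Since $W^*1=0$, the terms with $j\ge1$ vanish. We obtain $y(W)\Theta=\Theta\widetilde y$ on $F_m$, where $\Theta$ is the operator on $F_m$ induced by $\Theta_m$. This operator is invertible and self-adjoint.

By \eqref{fac}, the operator $W_{[k]}ZW_{[k]}^*$ on $F_m$ is zero if $m<k$, and is induced by $(ZP_k\otimes I_{m-k})R_{k,m-k}$ otherwise. Property (ii) shows that it commutes with $\Theta^2$. Hence $y(W)$ commutes with $|\Theta|$. Writing $\Theta=|\Theta|V$ with $V$ unitary, we conclude that $\widetilde y=V^*y(W)V$ on each $F_m$.
\end{proof}

Lemma \ref{rota} and Proposition \ref{inter} give the main result of this section.

\begin{theorem}\label{natural}
Let $T$ be an invertible admissible braid operator and let $X\in\cD_T(\cH)$. Then $\spr(y(X))\le\|y(W)\|$ for every natural element $y\in\cP(T)$.
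\end{theorem}

\section{Quantum symmetries and a von Neumann inequality}

In this section, we pass from natural elements to arbitrary ones. The averaging argument is the usual one for actions of compact groups, and we give it in the form that we need.

We refer to \cite{NT} for compact quantum groups. Let $\GG$ be one, with Hopf $*$-algebra $\cO(\GG)$, reduced $C^*$-algebra $C_r(\GG)$, and Haar state $\varphi$. The state $\varphi$ is faithful on $C_r(\GG)$. One calls $\GG$ {\it coamenable} if the counit extends to a character of $C_r(\GG)$ (see \cite{BMT}).

Let $u=[u_{ij}]\in B(H)\otimes\cO(\GG)$ be a unitary representation. Its $k$-th tensor power is $u^{(k)}:=u_1\cdots u_k$, where $u_i$ is $u$ placed on the $i$-th copy of $H$. We write $\Mor(l,k)$ for the space of intertwiners from $u^{(l)}$ to $u^{(k)}$.

Assume that $T\in\Mor(2,2)$ and that $P_k\ge0$ for all $k$. Then $u_1^*Tu_1=u_2Tu_2^*$, so the row $zu$ satisfies \eqref{wick}. Also, $P_k\in\Mor(k,k)$, so $u^{(k)}$ preserves $\ker P_k$. Consequently, there is a $*$-homomorphism
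$$
\alpha:\cP(T)\to\cP(T)\otimes\cO(\GG),\qquad \alpha(z_j)=\sum_iz_i\otimes u_{ij}.
$$
Moreover, $u^{(m)}$ induces a unitary $U_m\in B(F_m)\otimes\cO(\GG)$, and
\begin{equation}\label{cov}
U_{m+1}(W_j|_{F_m}\otimes1)U_m^*=\sum_iW_i|_{F_m}\otimes u_{ij}.
\end{equation}
We call an element of $\cP(T)$ {\it invariant} if it is a finite sum of elements $z_{[k]}Zz_{[l]}^*$ with $Z\in\Mor(l,k)$.

\begin{proposition}\label{average}
Let $T\in\Mor(2,2)$ be admissible, let $\GG$ be coamenable, and let $X\in\cD_T(\cH)$. If $\spr(y(X))\le\|y(W)\|$ for every invariant $y$, then $\|x(X)\|\le\|x(W)\|$ for every $x\in\cP(T)$.
\end{proposition}
\begin{proof}
Let $E:=(\id\otimes\varphi)\alpha$. For any $Z\in B(H^l,H^k)$, we have
$$
E(z_{[k]}Zz_{[l]}^*)=z_{[k]}Z'z_{[l]}^*,\qquad Z':=(\id\otimes\varphi)\big(u^{(k)}(Z\otimes1)u^{(l)*}\big).
$$
The invariance of $\varphi$ gives $Z'\in\Mor(l,k)$. Thus the range of $E$ consists of invariant elements.

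Let $b_X\in B(\cH)\otimes_{\min}C_r(\GG)$ be the positive element obtained from $\alpha(x^*x)$ by evaluating the first factor at $X$. Define $b_W$ in the same way. Applying the counit gives $\|x(X)\|^2\le\|b_X\|$. By \eqref{cov}, the unitary $\bigoplus_mU_m$ conjugates $(x^*x)(W)\otimes1$ to $b_W$, so $\|b_W\|=\|x(W)\|^2$.

Put $y_N:=E((x^*x)^N)$. The operator $y_N(X)=(\id\otimes\varphi)(b_X^N)$ is positive, so its norm is its spectral radius. The hypothesis gives
$$
\|(\id\otimes\varphi)(b_X^N)\|\le\|y_N(W)\|=\|(\id\otimes\varphi)(b_W^N)\|\le\|x(W)\|^{2N}.
$$
Let $0<s<\|b_X\|$. Choose a continuous function $0\le f\le1$ which vanishes on $[0,s]$ and satisfies $f(b_X)\ne0$. Then $b_X^N\ge s^Nf(b_X)$, and therefore
$$
s^N\|(\id\otimes\varphi)(f(b_X))\|\le\|x(W)\|^{2N},\qquad N\ge1.
$$
The norm on the left is nonzero, because $\id\otimes\varphi$ is faithful on the minimal tensor product. Taking $N$-th roots and letting $N\to\infty$, we get $s\le\|x(W)\|^2$. Hence $\|b_X\|\le\|x(W)\|^2$.
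\end{proof}

\begin{theorem}\label{general}
Let $T$ be an invertible admissible braid operator. Assume that a coamenable compact quantum group has a unitary representation on $H$ such that
\begin{enumerate}
\item[(i)] $T\in\Mor(2,2)$;
\item[(ii)] $\Mor(l,k)=\{0\}$ whenever $l\ne k$;
\item[(iii)] every operator in $\Mor(k,k)$ is natural, for all $k$.
\end{enumerate}
Then $\|x(X)\|\le\|x(W)\|$ for all $x\in\cP(T)$ and all $X\in\cD_T(\cH)$.
\end{theorem}
\begin{proof}
By (ii) and (iii), every invariant element is natural. Apply Theorem \ref{natural} and Proposition \ref{average}.
\end{proof}

\section{$C^*$-algebras associated with quantum bounded symmetric domains}

In this section, we show that Theorem \ref{general} applies to every quantum bounded symmetric domain.

Let $\fg$ be a complex simple Lie algebra with a fixed system of simple roots. Normalize the invariant form so that the short roots have square length $2$. Let $\lambda$ be the highest root, and let $\alpha_0$ be a simple root that occurs in $\lambda$ with coefficient one. Sorting the roots by their coefficient at $\alpha_0$ gives a decomposition
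$$
\fg=\fp^-\oplus\fk\oplus\fp^+.
$$
Each irreducible bounded symmetric domain has its Harish-Chandra realization $\DD\subset\fp^-$ for some such pair $(\fg,\alpha_0)$.

Fix $q\in(0,1)$. Let $U_q(\fk)\subset U_q(\fg)$ be the quantized enveloping algebra of $\fk$, including the whole Cartan part, with its compact real form. Let $\varrho$ be half the sum of the positive roots of $\fk$, and put $C(\nu):=(\nu,\nu+2\varrho)$. We use the following standard facts (see \cite[Chapter 2]{NT}, \cite{Ba}, and \cite[Chapter 8]{KS}).

\begin{enumerate}
\item[(Q1)] The finite-dimensional unitary type one $U_q(\fk)$-modules with weights in the root lattice of $\fg$ are the representations of a coamenable compact quantum group $K_q$.
\item[(Q2)] The $R$-matrix defines a braiding $c_{V,V'}:V\otimes V'\to V'\otimes V$ on this category, and $c_{V,V}$ is self-adjoint. We choose the orientation in which $c_{V,V}(v\otimes v)=q^{(\nu,\nu)}v\otimes v$ for a highest weight vector $v$ of weight $\nu$.
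\item[(Q3)] If $V$ is simple with highest weight $\lambda$ and $T=c_{V,V}$, then $\Theta_k^2$ acts as the scalar $q^{C(\nu)-kC(\lambda)}$ on the isotypic component of $V^{\otimes k}$ with highest weight $\nu$.
\end{enumerate}

From now on, $H$ is the simple $U_q(\fk)$-module with highest weight $\lambda$, and $T:=c_{H,H}$. The weights of $H$ are the roots of $\fp^+$, and the lowest one is $\alpha_0$. We take the following facts about $\Pol(\fp^-)_q$ from \cite{SV} and \cite[Chapter 2]{Va}.

\begin{enumerate}
\item[(V1)] $\Pol(\fp^-)_q$ is generated as a $*$-algebra by the graded algebra $\CC[\fp^-]_q$. The latter is generated by its component of degree one, which is the module $H$.
\item[(V2)] For a suitable multiple of the invariant inner product on $H$, an orthonormal basis $z_1,\ldots,z_n$ satisfies \eqref{wick} with $T=c_{H,H}$. If $z_1$ is the lowest weight vector, then $z_1^*z_1=1+Qz_1z_1^*$, where $Q:=q^{(\alpha_0,\alpha_0)}$.
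\item[(V3)] The module generated by a vector $v_0$, subject to the relations $z_i^*v_0=0$, is $\CC[\fp^-]_qv_0\cong\CC[\fp^-]_q$. Its invariant Hermitian form with $\langle v_0,v_0\rangle=1$ is positive definite. This module defines the Fock representation $\pi_F$.
\end{enumerate}

Let us explain how (V2) corresponds to the original definition. There, the generators and their adjoints are exchanged by the $R$-matrix of $U_q(\fg)$. On $\overline H\otimes H$, this exchange is the sum of a braiding $\overline H\otimes H\to H\otimes\overline H$ of $U_q(\fk)$-modules and a multiple of the inner product. The operator $T$ in \eqref{wick} is the partial transpose of that braiding, so it is $c_{H,H}$ or its inverse. The relation for $z_1$ selects $c_{H,H}$. Our generators are those of \cite{Va} divided by $(1-Q)^{1/2}$.

\begin{example}
For the domain of $a\times b$ matrices, $H=\CC^a\otimes\CC^b$. The operator $T$ is the tensor product of the two Hecke operators given by
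$$
e_i\otimes e_i\mapsto q\,e_i\otimes e_i,\qquad
e_i\otimes e_j\mapsto e_j\otimes e_i+\begin{cases}(q-q^{-1})\,e_i\otimes e_j,&i<j,\\0,&i>j.\end{cases}
$$
If $a,b\ge2$, the eigenvalues of $T$ are $q^2$, $-1$, and $q^{-2}$.
\end{example}

\begin{proposition}\label{check}
The operator $T=c_{H,H}$ is an invertible admissible braid operator. The representation of $K_q$ on $H$ satisfies conditions {\rm(i)--(iii)} of Theorem \ref{general}. Moreover, $\Pol(\fp^-)_q$ is a quotient of $\cP(T)$, and $\pi_F$ is the representation $z_i\mapsto W_i$.
\end{proposition}
\begin{proof}
By (Q2), $T$ is an invertible braid operator and an intertwiner.

The proof of Lemma \ref{comm} is purely algebraic, so the lemma holds in $\Pol(\fp^-)_q$. Together with $P_m=(I_1\otimes P_{m-1})R_{1,m-1}$, it shows that the Hermitian form in (V3) pulls back to $\langle P_m\,\cdot\,,\cdot\rangle$ on $H^m$, and that distinct degrees are orthogonal. Positive definiteness now implies that $P_m\ge0$ and that $\ker P_m$ is the kernel of the multiplication map $H^m\to\CC[\fp^-]_q$. This proves condition (a) of Definition \ref{adm} and the last assertion of the proposition.

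Boundedness of $\pi_F$ is known, but the proof is short. By (V2),
$$
\|W_1|_{F_m}\|^2\le1+Q\|W_1|_{F_{m-1}}\|^2,
$$
so $\|W_1\|^2\le(1-Q)^{-1}$. Since $H$ is simple, the coefficients $u_{11},\ldots,u_{n1}$ are linearly independent. Choose bounded functionals $\psi_i$ on $C_r(K_q)$ with $\psi_i(u_{l1})=\delta_{il}$. Applying $\id\otimes\psi_i$ to \eqref{cov} with $j=1$ gives $\|W_i|_{F_m}\|\le\|\psi_i\|\,\|W_1\|$ for all $m$. This proves (b).

Let $\omega$ be the vector that is orthogonal to the simple roots of $\fk$ and satisfies $(\omega,\alpha_0)=1$. Every weight $\nu$ of $H^k$ satisfies $(\omega,\nu)=k$. Thus different tensor powers of $H$ have no weight in common, which proves (ii). If $\nu$ is a highest weight of $H^k$, then $(\nu,\varrho)\ge0$, and the Cauchy--Schwarz inequality gives
$$
C(\nu)\ge(\nu,\nu)\ge k^2/(\omega,\omega).
$$
By (Q3),
$$
\|\Theta_k\|^2\le q^{\,k^2/(\omega,\omega)-kC(\lambda)},
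$$
and (c) follows.

Finally, let $Z\in\Mor(k,k)$. The hexagon identities give $\beta_{m,k}=c_{H^m,H^k}$. Naturality of the braiding then yields $(Z\otimes I_m)\beta_{m,k}=\beta_{m,k}(I_m\otimes Z)$. The intertwiner $Z\otimes I_m$ preserves isotypic components, so it commutes with $\Theta_{k+m}^2$ by (Q3). This proves (iii).
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $\DD\subset\fp^-$ be an irreducible bounded symmetric domain and let $0<q<1$. If $\pi$ is a unital $*$-representation of $\Pol(\fp^-)_q$ by bounded operators on a Hilbert space, then
$$
\|\pi(x)\|\le\|\pi_F(x)\|,\qquad x\in\Pol(\fp^-)_q.
$$
Consequently, the universal $C^*$-algebra of $\Pol(\fp^-)_q$ exists, and $\pi_F$ extends to a $*$-isomorphism from it onto $C(\overline\DD)_q$.
\end{theorem}
\begin{proof}
By Proposition \ref{check}, the tuple $X=(\pi(z_1),\ldots,\pi(z_n))$ belongs to $\cD_T(\cH)$, and Theorem \ref{general} applies to it. This gives the inequality. Since $\pi_F$ is itself a bounded representation, the supremum of $\|\pi(x)\|$ over all $\pi$ equals $\|\pi_F(x)\|$.
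\end{proof}

\begin{remark}\label{radial}
\rm The defect operator of \cite{Po} becomes $\Delta(X)=\sum_kX_{[k]}A_kX_{[k]}^*$ in our setting. On $F_2$,
$$
\Delta(rW)=I-r^2(I+T)+r^4T=(1-r^2)(I-r^2T).
$$
Suppose that $\DD$ has rank at least two. Then $H^2$ has a component of highest weight $\lambda+\gamma$, where $\gamma$ is the second Harish-Chandra root. This root is orthogonal to $\lambda$ and has the same length, so
$$
C(\lambda+\gamma)-2C(\lambda)=2(\gamma-\lambda,\varrho)<0.
$$
By (Q3) and $I+T\ge0$, the operator $T$ has an eigenvalue greater than one on $F_2$. Hence $\Delta(rW)$ is not positive when $r<1$ is close to $1$. Thus the radial argument of \cite{Po} is unavailable even for the model itself.
\end{remark}

\section{Commutation relations of diagonal type}

In this section, we apply the same method to a family of braid operators that need not be invertible. The point of the result is that unimodular coefficients may occur in any off-diagonal positions, together with coefficients of smaller modulus.

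Let $[q_{ij}]$ be a Hermitian $n\times n$ matrix with $|q_{ij}|\le1$ and $|q_{ii}|<1$ for all $i,j$. Define $T(e_j\otimes e_i):=q_{ij}\,e_i\otimes e_j$. Then \eqref{wick} becomes
\begin{equation}\label{qij}
X_i^*X_j=\delta_{ij}I+q_{ij}X_jX_i^*,\qquad i,j\in\{1,\ldots,n\}.
\end{equation}
We use two published results on contractive braid operators. Bo\.zejko and Speicher \cite{BS} proved that $P_k\ge0$. J\o rgensen, Proskurin, and Samo\u\i lenko \cite{JPS} proved that $\ker P_k=\sum_{i<k}\ker(I+T_i)$.

\begin{theorem}
Every tuple $X$ of bounded operators satisfying \eqref{qij} satisfies $\|x(X)\|\le\|x(W)\|$ for all $x\in\cP(T)$. Hence the Fock representation of the universal $C^*$-algebra of the relations \eqref{qij} is faithful.
\end{theorem}
\begin{proof}
The {\it weight} of a word is the vector $\nu\in\mathbb Z_+^n$ that counts its letters. The space $F_T$ is the orthogonal sum of its weight spaces. Put
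$$
p_{ij}:=\max\{|q_{ij}|,1/2\},\qquad w(\nu):=\prod_{i,j}p_{ij}^{\nu_i\nu_j/2},\qquad p:=\max_ip_{ii}<1.
$$
If $\nu_1+\cdots+\nu_n=m$, then $w(\nu)\le p^{m^2/(2n)}$, and the norm of $\Theta_m$ on the words of weight $\nu$ is at most $2^{m/2}w(\nu)$. Also, $\|W_i\|^2\le(1-|q_{ii}|)^{-1}$, by the induction used in Proposition \ref{check}. Thus $T$ is admissible.

The kernel of $I+T$ is spanned by the vectors $e_j\otimes e_i-q_{ij}e_i\otimes e_j$ with $|q_{ij}|=1$. For such a pair $i,j$, we use a known computation (cf.\ \cite{Pr}). By \eqref{qij}, the operator $Y:=X_jX_i-q_{ij}X_iX_j$ satisfies
$$
X_i^*Y=q_{ii}q_{ij}YX_i^*,\qquad X_j^*Y=q_{jj}q_{ji}YX_j^*.
$$
Hence $Y^*Y=q_{ii}q_{jj}YY^*$, which forces $Y=0$. It follows that $X\in\cD_T(\cH)$.

Let $\GG=\TT^n$ act diagonally on $H$. The invariant elements are spanned by the monomials $y=z_{i_1}\cdots z_{i_k}z_{j_k}^*\cdots z_{j_1}^*$ in which the two words have the same weight. Define $L([\xi]\otimes h):=X_{[m]}(\xi\otimes h)$ for $\xi\in H^m$. By Lemma \ref{comm},
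$$
X_iL=L(W_i\otimes I),\qquad X_i^*L=L(W_i^*\otimes I+\Gamma_i\otimes X_i^*),
$$
where $\Gamma_i$ multiplies the space of weight $\nu$ by $\prod_jq_{ij}^{\nu_j}$.

For a monomial $y$ as above, it follows that $y(X)L=L\big(y(W)\otimes I+\sum V\big)$, with a finite sum. Each term $V$ contains the factor $\Gamma_i\otimes X_i^*$ exactly $\eta_i$ times, for some nonzero $\eta\in\mathbb Z_+^n$, and it maps weight $\nu$ to weight $\nu+\eta$. In this term, the operators $\Gamma_i$ are evaluated at weights obtained from $\nu$ by removing at most $k$ letters. Since $p_{ij}\ge1/2$, the norm of $V$ on the space of weight $\nu$ is at most a constant, independent of $\nu$, times
$$
\prod_{i,j}p_{ij}^{\eta_i\nu_j}=\frac{w(\nu+\eta)}{w(\nu)\,w(\eta)}.
$$
Regard $w$ as a diagonal operator and put $M:=Lw$. The estimate shows that each $w^{-1}Vw$ is bounded. It raises the degree by $\eta_1+\cdots+\eta_n\geq 1$, while $w$ commutes with $y(W)$. Moreover,
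$$
\|M_m\|\le p^{m^2/(2n)}\|X\|^m\|B_m\|^{1/2},
$$
so $\|M_m\|^{1/m}\to0$ by Proposition \ref{inverse}. By linearity, Lemma \ref{rota} applies to every invariant $y$, with $S=y(X)$ and $Y_0=y(W)\otimes I$. The theorem now follows from Proposition \ref{average}.
\end{proof}

\end{document}
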